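\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cost}{\mathrm{cost}}
\renewcommand{\phi}{\varphi}

\title{Chasing Convex Sets Without Linear Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In convex body chasing, a player moves online into each of a sequence of convex sets, and its total movement is compared with the best path in hindsight. Friedman and Linial suggested that a bounded ratio might be achievable far beyond Euclidean space. It is achievable in finite-dimensional normed spaces. Papazov showed that it can fail for balls in a doubling metric space, and asked for a condition that can replace linear structure. We give such a condition. In every complete metric space of doubling dimension $k$ with a conical bicombing, convex sets can be chased with ratio $2^{O(k^2)}$. A relative form of the theorem reaches spaces of exponential growth, including all symmetric spaces of noncompact type and all complete Euclidean buildings.
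\end{abstract}

\section{Introduction}

Let $(X,d)$ be a complete metric space. A \emph{conical bicombing} \cite{DL15} chooses, for all $x,y\in X$, a constant-speed geodesic $\theta\mapsto[x,y]_\theta$, $\theta\in[0,1]$, from $x$ to $y$, in such a way that
\begin{equation}\label{eq:conical}
d\big([x,y]_\theta,[x',y']_\theta\big)\le(1-\theta)\,d(x,x')+\theta\,d(y,y').
\end{equation}
Normed spaces, CAT(0) spaces, Busemann spaces and injective metric spaces all have one. A set is \emph{convex} if it contains the chosen geodesic between any two of its points. A function $f$ is \emph{convex} if $f([x,y]_\theta)\le(1-\theta)f(x)+\theta f(y)$ for all $x,y,\theta$. By \eqref{eq:conical}, the distance to a point is a convex function and balls are convex sets.

An \emph{online selector} starts at $x_0\in X$ and receives nonempty closed convex sets $K_1,\dots,K_T$ one at a time. It must choose $x_t\in K_t$ before seeing $K_{t+1}$. It is \emph{$\omega$-competitive} if for every $x_0$ and every request sequence
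\[
\sum_{t=1}^T d(x_{t-1},x_t)\le\omega\cdot\cost^*,\qquad
\cost^*:=\inf\Big\{\sum_{t=1}^T d(o_{t-1},o_t):\ o_0=x_0,\ o_t\in K_t\Big\}.
\]
We call $X$ \emph{chaseable} if such a selector exists for some finite $\omega$.

Friedman and Linial \cite{FL93} conjectured that competitive strategies exist in every Euclidean space ``and perhaps even in all metric spaces''. The Euclidean statement was proved by Bubeck, Lee, Li and Sellke \cite{BLLS19}. The second statement needs a bound on dimension, since the $\sqrt m$ lower bound in $\R^m$ \cite{FL93} rules out Hilbert space. A bound on dimension is not enough: Papazov \cite{Pap23} constructed doubling spaces in which no deterministic selector is competitive even for nested balls. He left the following question open.

\begin{question}[\cite{FL93,Pap23}]\label{q}
What condition on a metric space, in the absence of linear structure, allows convex sets, or at least balls, to be chased competitively?
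\end{question}

We show that convexity of the distance and finite dimension, neither of which suffices alone, suffice together. Say that $X$ has \emph{doubling dimension at most $k$} if every bounded set is a union of $2^k$ sets of at most half its diameter. Throughout, $k\ge1$ is an integer.

\begin{theorem}\label{thm:main}
Every complete metric space with a conical bicombing and doubling dimension at most $k$ has a deterministic $2^{25(k+1)^2}$-competitive online selector.
\end{theorem}

Many spaces of nonpositive curvature grow exponentially and so are not doubling. For these it is enough to control the sets on which one fixed convex function is nearly affine. For a function $f$ write
\[
\Delta_f(x,y):=\tfrac12 f(x)+\tfrac12 f(y)-f([x,y]_{1/2}).
\]

\begin{definition}\label{def:rel}
Let $\beta:X\to\R$ be convex and $1$-Lipschitz, and let $\delta\in(0,1]$. Put $\df(S):=\sup_{x,y\in S}\Delta_\beta(x,y)$. We say that $X$ is \emph{$(k,\delta)$-doubling relative to $\beta$} if, for every $D>0$, each set $S$ with $\diam S\le D$ and $\df(S)\le\delta D$ is a union of $2^k$ sets of diameter at most $D/2$.
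\end{definition}

\begin{theorem}\label{thm:rel}
Let $X$ be a complete metric space with a conical bicombing that is $(k,\delta)$-doubling relative to some $\beta$. Then $X$ has a deterministic $\delta^{-1}2^{25(k+1)^2}$-competitive online selector.
\end{theorem}

Theorem \ref{thm:main} is the case $\beta=0$, $\delta=1$.

\begin{corollary}\label{cor:examples}
The following spaces are chaseable:
\begin{enumerate}
\item[(a)] symmetric spaces of noncompact type, with a ratio depending only on the dimension;
\item[(b)] complete Euclidean buildings, with a ratio depending only on the finite Weyl group;
\item[(c)] complete Gromov hyperbolic CAT(0) spaces that are doubling on every bounded range of scales $(0,D_0]$;
\item[(d)] finite products of these spaces and of the spaces in Theorem \ref{thm:main}.
\end{enumerate}
In all these spaces, convex functions can also be chased with a finite ratio.
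\end{corollary}

In \emph{function chasing}, a request is a lower semicontinuous convex function $c_t:X\to[0,\infty]$ that is not identically $\infty$, and the player pays $d(x_{t-1},x_t)+c_t(x_t)$.

We make no claim about running time, and the ratio in Theorem \ref{thm:main} is far above the lower bound $\Omega(k)$ that comes from normed spaces. We also do not decide whether every finite-dimensional CAT(0) space, or every Hadamard manifold, is chaseable.

\subsection{Motivation}

Convex optimization is often carried out in curved spaces. Robust covariance estimation is convex on the manifold of positive definite matrices \cite{Wie12}. Computing degrees of determinants leads to convex problems on Euclidean buildings \cite{Hir19}. Phylogenetic trees are compared and averaged in the CAT(0) tree space of \cite{BHV01}. When the data change over time and changing the solution is costly, each of these becomes a chasing problem.

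All three spaces are covered here. The positive definite matrices are the product of $\R$ and a symmetric space of noncompact type. Tree space is a finite union of orthants, hence doubling. Theorem \ref{thm:main} applies in the same way to every finite CAT(0) polyhedral complex.

\subsection{Related works}

The first finite ratio in $\R^m$ was $2^{O(m)}$ \cite{BLLS19}. It followed work on nested requests \cite{BBEKU18,ABCGL19}, which already used recursion on lower-dimensional slices. Argue, Gupta, Guruganesh and Tang \cite{AGGT21} and Sellke \cite{Sel20} improved the ratio to $O(m)$, the latter in every norm, and Christianson \cite{Chr26} proved a matching lower bound in every norm. The linear upper bounds use Steiner points, which average over linear functionals. They transfer to another space through a bi-Lipschitz map that preserves convex sets \cite{Pap23}, but curved spaces rarely have such a map. We know of no earlier competitive selector for general doubling CAT(0) spaces, or for general symmetric spaces or buildings of higher rank.

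Our proof goes back to the idea of \cite{BLLS19}. That algorithm works in phases of varying scale and keeps a convex set of locations that a cheap path could occupy. It fixes the wide directions of this set and recurses on a slice. Its key lemma averages cheap paths that surround the slice to obtain a cheap path inside it. We keep this plan, but $X$ has no subspaces, volume or centroids, so each step needs a replacement. A slice becomes a convex penalty determined by two points, and a packing argument counts the slices. The induction on dimension becomes a proof that $k+1$ nested penalties cannot coexist.

We also borrow the use of the work function and its sublevel sets from \cite{AGGT21,Sel20}. Building coordinates from pairs of nearly opposite points is reminiscent of the strainers of Burago, Gromov and Perelman \cite{BGP92}.

\subsection{Notation and metric geometry reminders}

We write $B(x,r)$ for the closed ball. A point $x$ is \emph{$\eta$-stationary} for $f$ if
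\[
f(y)\ge f(x)-\eta\,d(x,y)\qquad\text{for all }y\in X.
\]
If $g-f$ is $L$-Lipschitz, such a point is $(\eta+L)$-stationary for $g$. We use two classical results.
\begin{itemize}
\item \emph{Ekeland's principle} \cite{Eke74}. A continuous function on a complete metric space that is bounded below has an $\eta$-stationary point for every $\eta>0$.
\item \emph{The Poincar\'e--Miranda theorem} \cite{Kul97}. Let $\Phi:\prod_{j\le n}[-r_j,r_j]\to\R^n$ be continuous, and let $c>0$. Suppose that for every $j$ we have $\Phi_j\ge c$ on the face $u_j=r_j$ and $\Phi_j\le-c$ on the face $u_j=-r_j$. Then the image of $\Phi$ contains $[-c,c]^n$.
\end{itemize}

\begin{lemma}\label{lem:cover}
Let $X$ be $(k,\delta)$-doubling relative to $\beta$, and let $i\ge 1$. If $\diam S\le D$ and $\df(S)\le\delta D/2^i$, then $S$ is a union of $2^{ki}$ sets of diameter at most $D/2^i$.
\end{lemma}

\begin{proof}
Apply Definition \ref{def:rel} $i$ times. Passing to a subset does not increase $\df$.
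\end{proof}

\section{Proof outline: tracking stationary points across scales}\label{sec:outline}

In this section and the next, $X,\beta,k,\delta$ are as in Theorem \ref{thm:rel}. The parameters are
\begin{equation}\label{eq:params}
n=k+1,\qquad \rho=10^{-n-1},\qquad \eta_1=\frac{\delta}{6\cdot2^{4n^2}},\qquad \lambda_j=\frac{\eta_j}{4},\qquad \eta_{j+1}=\rho\lambda_j .
\end{equation}
Note that $n\ge2$ and $\rho\le10^{-3}$. Pseudocode is given at the end of the paper.

\subsection{What each level must achieve}\label{sec:target}

The recursion is run on a more flexible problem than chasing. Call a function $f$ \emph{admissible} if it is Lipschitz and nonnegative and $f-\beta/4$ is convex. Admissible functions are convex. A \emph{tracker at level $j$} is given a starting point $z$. It then receives admissible functions $f_1\le f_2\le\cdots$ and answers each with a point. We want two properties.
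\begin{enumerate}
\item[(i)] The answer to $f_t$ is $\eta_j$-stationary for $f_t$.
\item[(ii)] For every $T$, the total movement from $z$ through the first $T$ answers is at most
\[
\frac{C_j}{\eta_j}\,\inf_{y}\big(f_T(y)+\eta_j\,d(z,y)\big).
\]
\end{enumerate}

To use a tracker for chasing, define the \emph{work function} by $w_0=d(x_0,\cdot)$ and
\[
w_t(x)=\inf_{y\in K_t}\big(w_{t-1}(y)+d(y,x)\big).
\]
Our selector starts a level~$1$ tracker at $x_0$, gives it the functions
\begin{equation}\label{eq:input}
f_t=w_t+\tfrac14\big(\beta-\beta(x_0)+d(x_0,\cdot)\big),
\end{equation}
and plays its answers.

\begin{lemma}\label{lem:reduction}
The functions \eqref{eq:input} are admissible and nondecreasing in $t$. If the tracker satisfies (i) and (ii), then its answers form a $(2C_1/\eta_1)$-competitive selector.
\end{lemma}

\begin{proof}
Each $w_t$ is $1$-Lipschitz. Hence $w_t\ge w_{t-1}$, with equality on $K_t$. Convexity of $w_t$ follows by induction from \eqref{eq:conical} and the convexity of $K_t$. The term added to $w_t$ in \eqref{eq:input} is $\frac12$-Lipschitz and lies between $0$ and $\frac12d(x_0,\cdot)$. This proves the first claim.

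By (i), the answer $x_t$ is $\eta$-stationary for $w_t$, where $\eta=\eta_1+\frac12<1$. So for every $y\in K_t$,
\[
w_{t-1}(y)+d(y,x_t)=w_t(y)+d(y,x_t)\ge w_t(x_t)+(1-\eta)\,d(y,x_t).
\]
The infimum of the left side over $y\in K_t$ is $w_t(x_t)$. Thus $x_t$ is at distance zero from $K_t$, and $x_t\in K_t$.

Finally, $d(x_0,\cdot)\le w_T$ gives $f_T+\eta_1d(x_0,\cdot)\le2w_T$, and $\inf w_T=\cost^*$. Now apply (ii).
\end{proof}

We next construct the tracker at level $j$. For the rest of this section we abbreviate
\[
\eta=\eta_j,\qquad \lambda=\lambda_j,\qquad s=\eta_{j+1}=\rho\lambda .
\]

\subsection{The scale and the potential}

Put $F_t=f_t+\frac\eta2d(z,\cdot)$, and define
\[
m_t=\inf F_t,\qquad \Theta_t=\sup_{p,q\in X}\big(s\,d(p,q)-F_t(p)-F_t(q)\big).
\]
Then $m_t$ is nondecreasing and $\Theta_t$ is nonincreasing. Taking $p=q$ shows $\Theta_t\ge-2m_t$. Since $s\le\eta/2$, we also have $\Theta_t\le0$. The \emph{scale} and the \emph{potential} are
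\[
h_t=2m_t+\Theta_t\in[0,2m_t],\qquad Z_t=2m_t-\Theta_t\in[0,4m_t].
\]
The scale measures how far $F_t$ is from having a sharp minimum. The potential is nondecreasing.

Time is divided into \emph{phases}. Consider a phase that starts at time $\tau$, and write $h=h_\tau$ and $G_t=F_t-m_\tau$. For $t\ge\tau$ we have $G_t\ge0$, and the definition of $\Theta_\tau$ gives
\begin{equation}\label{eq:growth}
s\,d(a,b)\le h+G_t(a)+G_t(b)\qquad\text{for all }a,b\in X.
\end{equation}
There are two cases.
\begin{itemize}
\item If $h=0$, then \eqref{eq:growth} shows that minimizing sequences of $F_\tau$ are Cauchy. The tracker answers with the minimizer of $F_\tau$, which is $\eta/2$-stationary for $f_\tau$. The phase consists of this single step.
\item If $h>0$, the phase consists of all times $t\ge\tau$ with $Z_t\le Z_\tau+h/4$. Subsections \ref{sec:set} and \ref{sec:rounds} describe the answers.
\end{itemize}
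If $h^{(1)},h^{(2)},\dots$ are the scales of the phases started up to time $T$, then
\begin{equation}\label{eq:sumh}
\sum_i h^{(i)}\le4Z_T+2m_T\le18\,m_T .
\end{equation}
Indeed, between the start of phase $i$ and the start of phase $i+1$ the potential grows by at least $h^{(i)}/4$, and the last scale is at most $2m_T$.

\subsection{The set of cheap locations}\label{sec:set}

In a phase with $h>0$, let
\[
D=h/s,\qquad \Omega_t=\{x\in X: G_t(x)\le h\}.
\]
These sets are convex and decrease with $t$. They stay wide throughout the phase.

\begin{lemma}\label{lem:shape}
At every time $t$ of the phase, $\diam\Omega_t\le3D$ and $\df(\Omega_t)\le4sD$. Moreover, $\Omega_t$ contains two points at distance at least $D/4$.
\end{lemma}

\begin{proof}
The diameter bound is \eqref{eq:growth}. For $a,b\in\Omega_t$ we have $\Delta_{G_t}(a,b)\le h$, because $G_t\ge0$. Since $G_t-\beta/4$ is convex, $\Delta_\beta(a,b)\le4h=4sD$.

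For the last claim, $Z_t\le Z_\tau+h/4$ implies $m_t\le m_\tau+h/8$ and $\Theta_t\ge\Theta_\tau-h/4$. So there is a point $c$ with $G_t(c)\le h/4$, and there are points $p,q$ with
\[
s\,d(p,q)\ge G_t(p)+G_t(q)+h/2 .
\]
By the triangle inequality one of them, say $p$, satisfies $s\,d(c,p)\ge G_t(p)+h/4$.

If $G_t(p)\le h$, the pair $c,p$ works. Otherwise let $\theta=h/(2G_t(p))$ and $p^*=[c,p]_\theta$. Then $G_t(p^*)\le h/4+h/2\le h$ and $s\,d(c,p^*)=\theta s\,d(c,p)\ge h/2$, so the pair $c,p^*$ works.
\end{proof}

\subsection{Slicing with a penalty}\label{sec:rounds}

A phase with $h>0$ is divided into \emph{rounds}. At the first time $t$ of a round, the tracker chooses two \emph{poles} $p,q\in\Omega_t$ with $d(p,q)\ge D/4$ and defines
\[
\kappa(x)=\max\{d(x,p),d(x,q)\}-\tfrac12d(p,q).
\]
This function is convex, $1$-Lipschitz and nonnegative. The tracker then starts a fresh level $j+1$ tracker at $p$. At each time $t$ of the round it gives that tracker the function
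\[
G_t+\lambda\kappa
\]
and repeats its answer. These functions are admissible and nondecreasing in $t$. They differ from $f_t$ by a $\frac34\eta$-Lipschitz function, and $s+\frac34\eta\le\eta$. So property (i) at level $j+1$ implies property (i) at level $j$.

The round continues as long as the phase continues and
\begin{equation}\label{eq:alive}
\Omega_t\cap B(p,D/100)\ne\emptyset\qquad\text{and}\qquad\Omega_t\cap B(q,D/100)\ne\emptyset .
\end{equation}
If \eqref{eq:alive} fails at a time $t$ of the phase, a new round starts at time $t$.

\begin{lemma}\label{lem:rounds}
A phase has at most $2^{9k+1}$ rounds.
\end{lemma}

\begin{proof}
Each time \eqref{eq:alive} fails, mark a pole whose ball misses $\Omega_t$. All later poles lie in $\Omega_t$. So the marked poles are points of $\Omega_\tau$ at mutual distance more than $D/100$.

By Lemma \ref{lem:shape} and \eqref{eq:params}, $\df(\Omega_\tau)\le4sD\le\delta\cdot3D/2^9$. Lemma \ref{lem:cover} therefore covers $\Omega_\tau$ by $2^{9k}$ sets of diameter at most $3D/2^9<D/100$. Each contains at most one marked pole, so there are at most $2^{9k}+1$ rounds.
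\end{proof}

\subsection{The cost of one level}

\begin{lemma}\label{lem:cost}
Suppose that every call made by a level $j$ tracker satisfies (ii) with a constant $C_{j+1}\ge1$. Then this tracker satisfies (ii) with $C_j=2^{20n}C_{j+1}$.
\end{lemma}

\begin{proof}
Since $m_T\le\inf_y(f_T(y)+\eta\,d(z,y))$, it suffices to bound $\eta$ times the movement by $C_jm_T$.

Let phase $i$ start at time $\tau_i$, and choose a point $c_i$ with $F_{\tau_i}(c_i)\le m_{\tau_i}+h^{(i)}$. If $h^{(i)}=0$, this is the answer. By the triangle inequality, the movement is at most the length of the following route. It goes from $z$ to $c_1$, and from $c_i$ to $c_{i+1}$ between phases. In each round of phase $i$ it goes from $c_i$ to the pole $p$, follows the answers, retraces its steps to $p$, and returns to $c_i$.

\emph{Rounds.} Let $t$ be the last time of a round, up to $T$, and take $y\in\Omega_t$. Then
\[
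G_t(y)+\lambda\kappa(y)+s\,d(p,y)\le sD+3\lambda D+3sD\le4\lambda D .
\]
So the inner tracker moves at most $4C_{j+1}D/\rho$. The round contributes at most $8C_{j+1}D/\rho+6D\le9C_{j+1}D/\rho$ to the route. Now $\eta D=4h/\rho$. By Lemma \ref{lem:rounds} and \eqref{eq:sumh}, $\eta$ times the contribution of all rounds is at most
\[
2^{9k+1}\cdot\frac{9C_{j+1}}{\rho}\cdot\frac4\rho\cdot18\,m_T=1296\cdot2^{9k}\rho^{-2}C_{j+1}\,m_T .
\]

\emph{Transitions.} We have $\frac\eta2d(z,c_1)\le F_{\tau_1}(c_1)\le3m_T$. Applying \eqref{eq:growth} in phase $i$ gives
\[
s\,d(c_i,c_{i+1})\le2h^{(i)}+h^{(i+1)}+m_{\tau_{i+1}}-m_{\tau_i}.
\]
By \eqref{eq:sumh}, the right sides sum to at most $55m_T$. So $\eta$ times the length of the transitions is at most $(6+220/\rho)\,m_T$.

The total is at most $1300\cdot2^{9k}\rho^{-2}C_{j+1}m_T$. Finally, $1300\cdot2^{9k}\cdot10^{2k+4}\le2^{20(k+1)}$ for $k\ge1$.
\end{proof}

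It remains to show that the recursion stops.

\section{The dimension bounds the depth}\label{sec:depth}

\begin{proposition}\label{prop:depth}
There is no time at which each of the levels $1,\dots,n$ has a round in progress.
\end{proposition}

\subsection{The Euclidean picture}

In $\R^m$ the penalty $\lambda\kappa$ has a crease along the bisector of $p$ and $q$. By \eqref{eq:alive} there are cheap points far away on both sides of it, so moving across the bisector raises $G_t$ at a rate of only $O(s)$. Since $s$ is much smaller than $\lambda$, near-minimizers of $G_t+\lambda\kappa$ are held close to the bisector. The next level can therefore find its poles only in directions along it, and each level uses up one dimension.

In $X$ we use $d(\cdot,q)-d(\cdot,p)$ as a coordinate across the bisector. We show that $n$ rounds in progress give $n$ independent coordinates near a single point.

Suppose that Proposition \ref{prop:depth} fails at some time. We fix this time and drop it from the notation. Let $f^j$ be the current input of level $j$, and let $G^j,\Omega^j,D_j,p_j,q_j,\kappa_j$ be the objects of its current round. For $1\le j\le n$,
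\[
G^j=f^j+\tfrac{\eta_j}2\,d(z_j,\cdot)-\text{constant},\qquad f^{j+1}=G^j+\lambda_j\kappa_j ,
\]
where $z_j$ is the starting point of level $j$. Thus $f^{j+1}-f^j$ is $(\eta_j-\eta_{j+1})$-Lipschitz. Summing,
\begin{equation}\label{eq:lip}
G^l-f^i\ \text{ is $\eta_i$-Lipschitz for }1\le i\le l\le n .
\end{equation}
By Ekeland's principle, $f^{n+1}$ has an $\eta_{n+1}$-stationary point $x$. By downward induction,
\begin{equation}\label{eq:stat}
x\ \text{ is $\eta_j$-stationary for $f^j$, for every }1\le j\le n+1 .
\end{equation}
Fix a radius $R$ with $0<R\le\min_jD_j/120$.

\subsection{Moving toward a pole}\label{sec:moves}

In this subsection we fix a level $j$, omit its index, and again write $s=\eta_{j+1}$. By \eqref{eq:alive} there are points $p',q'\in\Omega$ within $D/100$ of $p$ and $q$ respectively. As in \cite{BLLS19}, averaging cheap points from opposite sides of the slice gives a cheap point near it. This locates $x$.

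\begin{lemma}\label{lem:middle}
Every $a\in B(x,R)$ is at distance at least $D/10$ from both $p$ and $q$.
\end{lemma}

\begin{proof}
Let $y=[p',q']_{1/2}$. Then $G(y)\le sD$. By \eqref{eq:conical}, $y$ is within $D/100$ of $[p,q]_{1/2}$, where $\kappa$ vanishes, so $\kappa(y)\le D/100$. Also
\[
d(x,y)\le d(x,p)+d(p,y)\le\kappa(x)+\kappa(y)+d(p,q)\le\kappa(x)+4D .
\]
Since $x$ is $s$-stationary for $G+\lambda\kappa$ and $G\ge0$,
\[
\lambda\kappa(x)\le sD+\lambda D/100+s\,(\kappa(x)+4D).
\]
With $s/\lambda=\rho\le10^{-3}$ this gives $\kappa(x)\le D/60$. Hence $d(x,p)$ and $d(x,q)$ are both at least
\[
\tfrac12d(p,q)-\kappa(x)\ge D/8-D/60=D/10+D/120 .\qedhere
\]
\end{proof}

For $a\in B(x,R)$ and $u\in[-R,R]$, let $M(a,u)$ be the point at distance $|u|$ from $a$ on the chosen geodesic from $a$ to $p'$ if $u\ge0$, and from $a$ to $q'$ if $u\le0$. By Lemma \ref{lem:middle} these geodesics have length at least $0.09D>R$. So $M$ is well defined, and by \eqref{eq:conical} it is continuous.

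\begin{lemma}\label{lem:free}
Let $a\in B(x,R)$, $u\in[-R,R]$ and $a'=M(a,u)$. Then $G(a')\le G(a)+12s|u|$. If $u\ge0$ then $d(a',p)\le d(a,p)-0.8|u|$, and if $u\le0$ then $d(a',q)\le d(a,q)-0.8|u|$.
\end{lemma}

\begin{proof}
By symmetry assume $u\ge0$, and put $\theta=u/d(a,p')\le u/(0.09D)$. Convexity gives
\[
G(a')\le(1-\theta)G(a)+\theta sD\le G(a)+12su
\]
and
\[
d(a',p)\le(1-\theta)\,d(a,p)+\theta\,\frac D{100}\le d(a,p)-u\cdot\frac{d(a,p)-D/100}{d(a,p)+D/100}.
\]
The last fraction is at least $9/11$, by Lemma \ref{lem:middle}.
\end{proof}

The coordinate attached to this level is the $2$-Lipschitz function
\[
\phi=d(\cdot,q)-d(\cdot,p).
\]
The next lemma is the key step. From any near-minimizer of the inner function, a move toward a pole decides the sign of $\phi$.

\begin{lemma}\label{lem:sign}
Let $a\in B(x,R)$ satisfy $f^{j+1}(a)\le f^{j+1}(x)+2sR$. If $80\rho R\le u\le R$, then
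\[
\phi(M(a,u))\ge u/2\qquad\text{and}\qquad\phi(M(a,-u))\le-u/2 .
\]
\end{lemma}

\begin{proof}
Let $a'=M(a,u)$. Since $d(a',x)\le2R$, stationarity \eqref{eq:stat} gives
\[
f^{j+1}(a')\ge f^{j+1}(x)-2sR\ge f^{j+1}(a)-4sR .
\]
Lemma \ref{lem:free} gives $G(a')\le G(a)+12sR$. As $f^{j+1}=G+\lambda\kappa$, it follows that
\[
\kappa(a')\ge\kappa(a)-16\rho R\ge\kappa(a)-0.2u .
\]
Using Lemma \ref{lem:free} again,
\[
\max\{d(a',p),d(a',q)\}\ge d(a,p)-0.2u\ge d(a',p)+0.6u .
\]
So the maximum is $d(a',q)$, and $\phi(a')\ge0.6u$. The second inequality is symmetric.
\end{proof}

\subsection{A box of too many dimensions}

\begin{proof}[Proof of Proposition \ref{prop:depth}]
Let $M_j$ and $\phi_j$ be the move and the coordinate of level $j$. Put $r_j=8\cdot9^{\,j-1-n}R$. Then
\begin{equation}\label{eq:radii}
\sum_{j\le n}r_j<R,\qquad \sum_{i<j}r_i<r_j/8,\qquad r_j\ge r_1=8\cdot9^{-n}R\ge80\rho R .
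\end{equation}
For $u\in Q:=\prod_{j\le n}[-r_j,r_j]$, make one move per level, starting with the innermost:
\[
a_{n+1}=x,\qquad a_j=M_j(a_{j+1},u_j)\quad(j=n,\dots,1).
\]
All these points lie in $B(x,R)$, and $a_1$ depends continuously on $u$. Let $S=\{a_1(u):u\in Q\}$.

Let $i\le l$. By Lemma \ref{lem:free}, the move of level $l$ raises $G^l$ by at most $12\eta_{l+1}|u_l|\le\eta_i|u_l|$. By \eqref{eq:lip}, it raises $f^i$ by at most $2\eta_i|u_l|$. The point $a_i$ is reached by moves of levels $l\ge i$ only, so
\begin{equation}\label{eq:nearmin}
f^i(a_i)\le f^i(x)+2\eta_iR\qquad(1\le i\le n+1).
\end{equation}

\emph{The set $S$ is large.} By \eqref{eq:nearmin} with $i=j+1$, Lemma \ref{lem:sign} applies at level $j$ to the point $a_{j+1}$. So $\phi_j(a_j)\ge r_j/2$ on the face $u_j=r_j$. The remaining moves have total length less than $r_j/8$, whence $\phi_j(a_1)\ge r_j/4\ge r_1/4$ on that face. In the same way $\phi_j(a_1)\le-r_1/4$ on the opposite face. By the Poincar\'e--Miranda theorem, the image of $S$ under $(\phi_1,\dots,\phi_n)$ contains a cube of side $r_1/2=4\cdot9^{-n}R$.

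\emph{The set $S$ is small.} We have $\diam S\le2R$. By \eqref{eq:nearmin}, $f^1\le f^1(x)+2\eta_1R$ on $S$. Midpoints of pairs from $S$ lie in $B(x,R)$, where $f^1\ge f^1(x)-\eta_1R$ by \eqref{eq:stat}. So $\Delta_{f^1}\le3\eta_1R$ on $S\times S$. Since $f^1-\beta/4$ is convex,
\[
\df(S)\le12\eta_1R=\delta\cdot2R/2^N,\qquad\text{where }N=4n^2 .
\]
By Lemma \ref{lem:cover}, $S$ is a union of $2^{kN}$ sets of diameter at most $2R/2^N$. The image of each under $(\phi_1,\dots,\phi_n)$ lies in a cube of side $4R/2^N$.

Comparing volumes in $\R^n$ gives
\[
(4\cdot9^{-n}R)^n\le2^{kN}(4R/2^N)^n .
\]
Since $n=k+1$, this says $9^{-n^2}\le2^{-N}=16^{-n^2}$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:rel}}

By Proposition \ref{prop:depth}, a level $n$ tracker that is reached during the run never starts a round. All its phases have scale zero, and it makes no calls. The recursion is therefore finite, and (i) holds at every level.

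Set $C_{n+1}=1$ and apply Lemma \ref{lem:cost} for $j=n,\dots,1$. This gives (ii) at level $1$ with $C_1=2^{20n^2}$. By Lemma \ref{lem:reduction}, the competitive ratio is at most
\[
\frac{2C_1}{\eta_1}=\frac{12\cdot2^{24n^2}}{\delta}\le\frac{2^{25n^2}}{\delta}.
\]
This proves Theorem \ref{thm:rel}, and Theorem \ref{thm:main} follows. \qed

\section{Spaces of exponential growth}\label{sec:examples}

We now verify Definition \ref{def:rel} for the spaces of Corollary \ref{cor:examples}. The definition is unchanged when $d$ and $\beta$ are rescaled together. For background on CAT(0) spaces and Busemann functions see \cite{BH99}. Recall that Busemann functions are convex and $1$-Lipschitz.

\subsection{Convex functions that detect length}

Let $\Var$ denote total variation. In the next lemma the functions $b_i$ need not separate points. They only need to change along every long geodesic.

\begin{lemma}\label{lem:frame}
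Let $X$ be a complete CAT(0) space, let $A\ge1$ and $L\ge0$, and let $b_1,\dots,b_r$ be convex $1$-Lipschitz functions. Suppose that every geodesic segment $\gamma$ satisfies
\begin{equation}\label{eq:frame}
\operatorname{length}(\gamma)\le A\sum_{i=1}^r\Var(b_i\circ\gamma)+L .
\end{equation}
Suppose also that, for $0<D\le8L$, every set of diameter at most $D$ is a union of $2^{k_0}$ sets of diameter at most $D/2$. Then $X$ is $(k,\delta)$-doubling relative to $\beta=\frac1r\sum_ib_i$, with
\[
k=\max\{k_0,\lceil r\log_2(4Ar+1)\rceil\},\qquad\delta=1/(32Ar).
\]
\end{lemma}

\begin{proof}
Let $g$ be a continuous convex function on $[0,1]$, and put $\Delta=\frac12g(0)+\frac12g(1)-g(\frac12)$. We claim that
\[
\Var(g)\le|g(1)-g(0)|+4\Delta .
\]
By symmetry we may assume that the minimum $\mu$ is attained in $[0,\frac12]$. Then $g(\frac12)\le\frac12(\mu+g(1))$, that is, $\mu\ge g(0)-2\Delta$. The claim follows from $\Var(g)=g(0)+g(1)-2\mu$.

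Now let $D>8L$, and let $S$ satisfy $\diam S\le D$ and $\df(S)\le\delta D$. For $x,y\in S$, the claim and \eqref{eq:frame} give
\[
d(x,y)\le A\sum_i|b_i(x)-b_i(y)|+4Ar\,\Delta_\beta(x,y)+L\le A\sum_i|b_i(x)-b_i(y)|+D/4 .
\]
Each $b_i(S)$ lies in an interval of length $D$. Cut it into $\lceil4Ar\rceil$ intervals of length at most $D/(4Ar)$. This splits $S$ into at most $\lceil4Ar\rceil^r$ sets of diameter at most $D/2$. The case $D\le8L$ is the second hypothesis.
\end{proof}

\begin{lemma}\label{lem:product}
For $i=1,2$, let $X_i$ have a conical bicombing and be $(k_i,\delta_i)$-doubling relative to $\beta_i$. Give $X_1\times X_2$ the product bicombing and an $\ell_p$ product metric, $1\le p\le\infty$. This bicombing is conical, and the product is $(2k_1+2k_2,\ \frac18\min_i\delta_i)$-doubling relative to $\frac12(\beta_1+\beta_2)$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:conical} follows from Minkowski's inequality. If $\diam S\le D$ and $\df(S)\le\frac18D\min_i\delta_i$, then the projection of $S$ to $X_i$ has defect at most $\delta_iD/4$. By Lemma \ref{lem:cover} it is a union of $2^{2k_i}$ sets of diameter at most $D/4$. Products of these sets have diameter at most $D/2$.
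\end{proof}

\subsection{Proof of Corollary \ref{cor:examples}}

In each case we verify Definition \ref{def:rel} and then apply Theorem \ref{thm:rel}.

\paragraph{(a) Symmetric spaces.}
Up to scaling, there are finitely many irreducible symmetric spaces of noncompact type in each dimension. By Lemma \ref{lem:product} it suffices to treat one of them, say $X$, of rank $r$. Fix a Weyl chamber at infinity and $r$ linearly independent directions in its interior. Let $b_1,\dots,b_r$ be their Busemann functions. We use three standard facts (see \cite{Ebe96}, and \cite[Lemma 4.9]{Dav23} for the Hessian).
\begin{itemize}
\item Each $x\in X$ lies in a unique maximal flat $E_x$ whose boundary contains the chamber. The gradients $\nabla b_i(x)$ form a basis of $T_xE_x$.
\item The Hessian of each $b_i$ at $x$ is positive semidefinite, with kernel $T_xE_x$.
\item The solvable Iwasawa group of the chamber acts transitively on $X$ by isometries, and each of its elements changes each $b_i$ by a constant.
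\end{itemize}
By the first two facts, the quadratic form $\sum_i(\nabla^2b_i+db_i\otimes db_i)$ is positive definite at every point. By the third, its least eigenvalue is a constant $c>0$.

Let $\gamma$ be a unit-speed geodesic of length $\ell$, and put $v_i=(b_i\circ\gamma)'\in[-1,1]$. Then
\[
c\,\ell\le\sum_i\int_0^\ell(v_i'+v_i^2)\le2r+\sum_i\Var(b_i\circ\gamma).
\]
So \eqref{eq:frame} holds with $A=\max\{1,1/c\}$ and $L=2r/c$. The curvature of $X$ is bounded, so volume comparison gives the doubling condition at scales up to $8L$. Lemma \ref{lem:frame} applies.

\paragraph{(b) Buildings.}
Let the apartments have dimension $r$, and fix a chamber $C$ at infinity. Choose linearly independent unit vectors $\xi_1,\dots,\xi_r$ in the model Weyl chamber. Let $b_1,\dots,b_r$ be the Busemann functions of the corresponding points of $C$.

For any Weyl chamber based at a point $x$, some apartment contains its germ at $x$ and has $C$ in its boundary (\cite[Proposition 1.8]{Par00}; see also \cite[Proposition 3.2]{Sch09}). So every geodesic leaving $x$ has an initial segment in such an apartment. Identify this apartment with $\R^r$ so that $C$ is the model chamber. On it, $b_i$ equals $-\langle\xi_i,\cdot\rangle$ up to a constant.

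Hence, at every point of a unit-speed geodesic $\gamma$, the right derivatives satisfy
\[
\sum_i|(b_i\circ\gamma)'_+|\ge c:=\min_{\|v\|=1}\sum_i|\langle\xi_i,v\rangle|>0 .
\]
Integrating gives \eqref{eq:frame} with $A=\max\{1,1/c\}$ and $L=0$. The constant $c$ depends only on the Weyl group. Since $L=0$, Lemma \ref{lem:frame} needs no local hypothesis, and the building may branch arbitrarily.

\paragraph{(c) Hyperbolic spaces.}
Suppose that each side of every geodesic triangle lies within distance $H$ of the union of the other two. Fix a point $o$ and take the single function $b=d(o,\cdot)$. The geodesic $\gamma$ from $x$ to $y$ is connected, so it contains a point $a$ within $H$ of both other sides of the triangle $oxy$. Then
\[
b(a)\le b(x)-d(a,x)+2H,\qquad b(a)\le b(y)-d(a,y)+2H .
\]
Hence $\Var(b\circ\gamma)\ge b(x)+b(y)-2b(a)\ge d(x,y)-4H$. Lemma \ref{lem:frame} applies with $A=1$ and $L=4H$.

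\paragraph{(d) Products.} This is Lemma \ref{lem:product}.

\paragraph{Function chasing.}
We use the epigraph reduction of \cite{BLLS19}. By Lemma \ref{lem:product}, the $\ell_1$ product $X\times\R$ has an $\omega$-competitive selector for some finite $\omega$. Start it at $(x_0,0)$. For each request $c_t$, give it the epigraph of $c_t$ and then the set $X\times\{0\}$. Let $x_t$ be the first coordinate of its answer to the epigraph.

Its movement is at least $\sum_t\big(d(x_{t-1},x_t)+c_t(x_t)\big)$. The offline optimum for these sets is at most twice the offline optimum for the functions. So the points $x_t$ are $2\omega$-competitive. \qed

\bigskip

\begin{algorithm2e}[H]
\caption{$\mathtt{Track}_j(z)$. The selector runs $\mathtt{Track}_1(x_0)$ on the functions \eqref{eq:input}.}
\DontPrintSemicolon
\ForEach{input $f_t$}{
$F_t\gets f_t+\frac{\eta_j}{2}d(z,\cdot)$, and compute $m_t$, $h_t$, $Z_t$.\;
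\If{no phase is in progress, or $Z_t>Z_\tau+h_\tau/4$}{
Discard the current round, if any, and start a phase with $\tau\gets t$.\;}
\eIf{$h_\tau=0$}{
Answer with the minimizer of $F_t$ and end the phase.\;}{
$G_t\gets F_t-m_\tau$, \ $\Omega_t\gets\{G_t\le h_\tau\}$, \ $D\gets h_\tau/\eta_{j+1}$.\;
\If{no round is in progress, or $\Omega_t$ misses $B(p,D/100)$ or $B(q,D/100)$}{
Start a round with poles $p,q\in\Omega_t$ such that $d(p,q)\ge D/4$.\;
$\kappa\gets\max\{d(\cdot,p),d(\cdot,q)\}-\frac12d(p,q)$.\;
Start a fresh copy of $\mathtt{Track}_{j+1}(p)$.\;}
Give $G_t+\lambda_j\kappa$ to the current copy of $\mathtt{Track}_{j+1}$ and repeat its answer.\;}
}
\end{algorithm2e}

\end{document}
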